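\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{TORUS-COVERING LINKS WHOSE GROUPS ARE\\ SURFACE BUNDLE GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakamura proved that the torus-covering $T^2$-links
$\mathcal{S}_4(\sigma_1\sigma_3,\Delta^l)$, $l\geq 2$, are mutually
inequivalent and have non-classical link groups. We give a short proof.
We show that the link group is the fundamental group of a bundle over the
circle whose fiber is a closed surface of genus $l-1$. Poincar\'e duality
then prevents it from being the group of a link of spheres in any dimension.
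\end{abstract}

\maketitle

\section{Introduction}

By a {\it surface link} we mean a closed surface smoothly embedded in $\R^4$,
and by its {\it link group} the fundamental group of its complement. A group is
{\it classical} if it is isomorphic to $\pi_1(S^3-L)$ for some link $L$ in
$S^3$. Spun and turned spun $T^2$-links have classical groups
\cite{Livingston, Boyle}.

Nakamura \cite{Nakamura} introduced the larger class of torus-covering
$T^2$-links $\mathcal{S}_m(\alpha,\beta)$, where $\alpha$ and $\beta$ are
commuting $m$-braids. The theorem which shows that this class is really larger
concerns
\[
S_l=\mathcal{S}_4(\sigma_1\sigma_3,\Delta^l),\qquad
\Delta=\sigma_1\sigma_2\sigma_3\sigma_1\sigma_2\sigma_1,
\]
which has two components for even $l$ and one for odd $l$. It says that for
$l\geq2$ the group $G_l$ of $S_l$ is not classical, and that the $S_l$ are
mutually inequivalent \cite[Theorems 3.2 and 3.7]{Nakamura}. In particular,
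$S_l$ is not a split union of spun and turned spun $T^2$-links
\cite[Theorem 3.12]{Nakamura}. We reprove these statements in full
(Theorems \ref{main} and \ref{spun}). The results of \cite{Nakamura} on charts,
ribbon surfaces and quandle cocycle invariants are not treated here.

The original proof, the only one we know of, has a separate argument for each
parity of $l$. It determines the center of $G_l$ by normal forms in amalgamated
products. It then invokes the classification of classical knot and link groups
with non-trivial center \cite{BZ, BM}, and excludes the groups on the list.

Our proof needs neither the center nor this classification. Take the exterior
of the $(2,l)$-torus link, and identify antipodal points on each meridian of
its boundary. The result is a closed 3-manifold with fundamental group $G_l$
(Lemma \ref{group}), and it is a surface bundle because the torus link is
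fibered (Lemma \ref{bundle}). Hence the mod 2 Betti numbers of $G_l$ satisfy
$b_2=b_1$, whereas a classical group has $b_2<b_1$. The same count shows that
$G_l$ is not the group of a link of $k$-spheres in $S^{k+2}$ for any $k$
(Corollary \ref{spheres}). For $k=2$ and even $l$, this is
\cite[Corollary 3.3]{Nakamura}.

The two tools are known. The space just described was defined for any link by
Wada \cite{Wada}. Its group is the 2-generalized link group of Wada and Kelly
\cite{Kelly}; see \cite[Section 2]{Tuffley}. Nelson and Neumann \cite{NN} used
the fact that the space is a closed 3-manifold to recover a knot from this
group. The second homology as an obstruction to being a knot group goes back to
Kervaire \cite{Kervaire}, and it was applied to knotted surfaces in
\cite{BMS, Gordon, Litherland}. Our contribution is to recognize $G_l$ as the
2-generalized group of a torus link, and to deduce the theorem from the
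fibration.

Section \ref{sec2} recalls torus-covering $T^2$-links and derives a
presentation of $G_l$. Section \ref{sec3} contains the theorems. No result of
\cite{Nakamura} is assumed.

\section{Torus-covering $T^2$-links}\label{sec2}

Let $T$ be the boundary of an unknotted solid torus in $\R^3\times\{0\}$. Its
normal direction in $\R^3$ and the fourth coordinate direction give a tubular
neighborhood $D^2\times T\subset\R^4$. A {\it torus-covering $T^2$-link} of
degree $m$ is a surface link in the interior of $D^2\times T$ which projects to
$T$ as an unbranched $m$-fold covering. Over the meridian and the longitude of
$T$ it traces two commuting $m$-braids $\alpha$ and $\beta$, its {\it basis
braids}, and it is written $\mathcal{S}_m(\alpha,\beta)$. Surface links are
{\it equivalent} when they differ by an orientation-preserving diffeomorphism
of $\R^4$; their groups are then isomorphic.

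Fix as base point the point $q\in\partial D^2$ in the positive fourth
direction. The group of $D^2$ minus $m$ points is free on the standard loops
$x_1,\ldots,x_m$. The braid generator $\sigma_i$ acts on it by Artin's formula
\cite{Artin}
\begin{equation}\label{artin}
x_i\mapsto x_ix_{i+1}x_i^{-1},\qquad x_{i+1}\mapsto x_i,\qquad
x_j\mapsto x_j\quad(j\neq i,i+1).
\end{equation}

Let $Y$ be a bundle over a circle or a torus $B$, with a connected fiber $Y_0$
and a section. The homotopy exact sequence gives
$\pi_1(Y)=\pi_1(Y_0)\rtimes\pi_1(B)$. So killing the loops of the section turns
$\pi_1(Y)$ into
\begin{equation}\label{kill}
\pi_1(Y_0)\big/\bigl(f(x)=x\bigr),
\end{equation}
where $x$ runs over generators of $\pi_1(Y_0)$, and $f$ over the monodromy
automorphisms along generators of $\pi_1(B)$.

Let $F$ be the free group on $a$ and $b$, and define an automorphism $\phi$ of
$F$ by
\[
\phi(a)=a^2ba^{-2},\qquad \phi(b)=a.
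\]
The next computation is essentially that of \cite[Section 3]{Nakamura}.

\begin{prop}\label{pres}
For $l\geq1$, we have
$G_l\cong\langle\, a,b\mid \phi^l(a)=a,\ \phi^l(b)=b\,\rangle$.
\end{prop}

\begin{proof}
Let $E$ be the closure of $\R^4-(D^2\times T)$. As $T$ is unknotted, $\pi_1(E)$
is infinite cyclic and generated by $\partial D^2$. Loops in $\{q\}\times T$ are
trivial in $E$, since they can be pushed in the fourth direction into a
hyperplane contained in $E$. Thus $\pi_1(\partial E)\to\pi_1(E)$ is onto, with
kernel $\pi_1(\{q\}\times T)$. By van Kampen's theorem, $G_l$ arises from the
group of the bundle $(D^2\times T)-S_l\to T$ by killing the loops of the section
$\{q\}\times T$. By (\ref{kill}), it is the free group on $x_1,\ldots,x_4$
modulo the actions of $\sigma_1\sigma_3$ and $\Delta^l$.

The relations from $\sigma_1\sigma_3$ are $x_1=x_2$ and $x_3=x_4$. They leave
the free group $F$, with $a=x_1=x_2$ and $b=x_3=x_4$. By (\ref{artin}), $\Delta$
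sends $x_1,x_2,x_3,x_4$ to
\[
(x_1x_2x_3)x_4(x_1x_2x_3)^{-1},\quad (x_1x_2)x_3(x_1x_2)^{-1},\quad
x_1x_2x_1^{-1},\quad x_1 .
\]
In $F$ these become $a^2ba^{-2}$, $a^2ba^{-2}$, $a$, $a$. So $\Delta$ induces
$\phi$, and $\Delta^l$ induces $\phi^l$.
\end{proof}

\section{Non-classical link groups}\label{sec3}

Let $L_l\subset S^3$ be the $(2,l)$-torus link. Choose a tubular neighborhood
$L_l\times D^2$, with $D^2$ the unit disk in $\mathbb{C}$, and let $X_l$ be the
closure of its complement. Following Wada \cite{Wada}, put
\[
M_l=X_l\big/\bigl((x,\zeta)\sim(x,-\zeta)\ \text{ for }
(x,\zeta)\in L_l\times\partial D^2\bigr).
\]
A collar of $\partial X_l$ becomes the product of $L_l$ and a M\"obius band, so
$M_l$ is a closed connected 3-manifold. It does not depend on the tubular
neighborhood, because any two are related by a diffeomorphism of $S^3$ which is
linear on the normal disks \cite[Chapters 4 and 8]{Hirsch}.

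For a space or a group, we write $b_i$ for the dimension of
$H_i(\,\cdot\,;\Z/2\Z)$.

\begin{thm}\label{main}
For $l\geq2$, the group $G_l$ of $S_l=\mathcal{S}_4(\sigma_1\sigma_3,\Delta^l)$
is not classical. These groups are mutually non-isomorphic, and so the $S_l$
are mutually inequivalent.
\end{thm}

\begin{proof}
By Lemmas \ref{group} and \ref{bundle} below, $G_l\cong\pi_1(M_l)$, and $M_l$
fibers over the circle with fiber the closed orientable surface of genus
$l-1\geq1$. The universal cover of $M_l$ is therefore $\R^2\times\R$, so $G_l$
has the homology of $M_l$. Poincar\'e duality mod 2 gives
\begin{equation}\label{pd}
b_2(G_l)=b_1(G_l).
\end{equation}
Now let $Y$ be the complement of a link in $S^3$ with $\mu\geq1$ components,
and put $G=\pi_1(Y)$. A $K(G,1)$ is obtained by attaching cells of dimension at
least three to $Y$. Hence $b_1(G)=b_1(Y)$ and $b_2(G)\leq b_2(Y)$, as observed
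by Hopf. By Alexander duality $b_1(Y)=\mu$ and $b_2(Y)=\mu-1$. Thus
$b_2(G)<b_1(G)$, and $G\not\cong G_l$ by (\ref{pd}).

It remains to recover $l$ from $G_l$. Modulo commutators $\phi$ exchanges $a$
and $b$. By Proposition \ref{pres}, the abelianization of $G_l$ is thus $\Z$ for
odd $l$ and $\Z^2$ for even $l$, so it detects the parity.

If $l$ is odd, the epimorphism $G_l\to\Z$ given by the fibration must be the
abelianization. Hence $[G_l,G_l]$ is the surface group of genus $l-1$, which
determines $l$.

Let $l=2n$. The automorphism $\phi^2$ is conjugation by $c=a^2b^2$, so $G_l$ has
the relators $[c^n,a]$ and $[c^n,b]$. In the Heisenberg group $F/[F,[F,F]]$ the
commutator is bilinear, and these relators become $[a,b]^{-l}$ and $[a,b]^{l}$.
Hence $[G_l,G_l]/[G_l,[G_l,G_l]]$ is cyclic of order $l$.
\end{proof}

\begin{cor}\label{spheres}
For $l\geq2$ and $k\geq 2$, $G_l$ is not the group of a link of $k$-spheres in
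$S^{k+2}$.
\end{cor}

\begin{proof}
By Alexander duality, the complement of such a link has $b_1\geq1$ and $b_2=0$.
As above, the same holds for its group, contrary to (\ref{pd}).
\end{proof}

We turn to the two lemmas, which hold for all $l\geq1$. The automorphism $\phi$
is the action of the 2-braid $\sigma_1$ in one of Wada's representations, so
the first lemma amounts to Proposition \ref{pres} together with a special case
of Wada's description of $\pi_1(M_l)$. We prove it directly.

\begin{lem}\label{group}
The group $\pi_1(M_l)$ is isomorphic to $G_l$.
\end{lem}

\begin{proof}
Let $P$ be a disk with two round holes of equal size, based at a point $q$ of
its outer circle. Represent the 2-braid $\sigma_1$ by a diffeomorphism $h$ of
$P$ which fixes the outer circle pointwise and exchanges the inner circles by
translations. Since $L_l$ is the closure of $\sigma_1^l$, its exterior $X_l$ is
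the mapping torus of $h^l$, with a solid torus attached to the outer boundary
so that $\{q\}\times S^1$ bounds a disk. The inner circles of the fibers are the
meridians of $L_l$.

Let $K$ be obtained from $P$ by identifying antipodal points on each inner
circle; it is a Klein bottle with one hole. The map $h$ descends to
$\bar h\colon K\to K$, and $M_l$ is the mapping torus of $\bar h^l$ with the
same solid torus attached.

The surface $P$ deformation retracts to the union of its inner circles and two
arcs joining them to $q$, and this retraction descends to $K$. Each inner
circle covers its image twice. So we may identify $\pi_1(K)$ with $F$ in such a
way that $P\to K$ sends $x_1$ to $a^2$ and $x_2$ to $b^2$. Then (\ref{artin})
gives
\[
\bar h_*(a)^2=a^2b^2a^{-2}=\phi(a)^2,\qquad \bar h_*(b)^2=a^2=\phi(b)^2 .
\]
Square roots in a free group are unique, so $\bar h_*=\phi$. Attaching the solid
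torus kills the section $\{q\}\times S^1$ and adds no other relation. By
(\ref{kill}), $\pi_1(M_l)$ has the presentation in Proposition \ref{pres}.
\end{proof}

\begin{lem}\label{bundle}
The manifold $M_l$ is a bundle over the circle whose fiber is the closed
connected orientable surface of genus $l-1$.
\end{lem}

\begin{proof}
We use the standard fibration of a torus link
\cite[Sections 4, 6 and 9]{Milnor}: $L_l$ is the transverse zero set of
$f(z,w)=z^2-w^l$ on a small sphere $S^3\subset\mathbb{C}^2$ about the origin,
the map $p=f/|f|\colon S^3-L_l\to S^1$ is a smooth bundle, and the closure of
each fiber is a connected surface with boundary $L_l$ and Euler characteristic
$2-l$.

Take $\zeta=f/\varepsilon$, with $\varepsilon>0$ small, as the disk coordinate
of the tubular neighborhood. Then $p(x,\zeta)=\zeta/|\zeta|$ near
$\partial X_l$, so the square $y\mapsto p(y)^2$ descends to a map
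$M_l\to S^1$. On each of the M\"obius bands it is the bundle projection to the
core circle, and elsewhere it is a submersion because $p$ is. As $M_l$ is
closed, this submersion is a bundle.

The fiber over $\theta^2$ consists of $X_l\cap p^{-1}(\theta)$ and
$X_l\cap p^{-1}(-\theta)$, glued by $(x,\theta)\sim(x,-\theta)$ for $x\in L_l$.
It is homeomorphic to the closed connected surface
$p^{-1}(\theta)\cup L_l\cup p^{-1}(-\theta)$, which is orientable since it lies
in $S^3$. Its Euler characteristic is $2(2-l)$, so its genus is $l-1$.
\end{proof}

\begin{rem}
For $l=1$ the fiber is a sphere and $G_1\cong\Z$. So the bound $l\geq2$ in
Theorem \ref{main} is sharp.
\end{rem}

Finally, write $S^4=(B^3\times S^1)\cup(S^2\times D^2)$, and let $L$ be a link
in the interior of $B^3$. Its {\it spun $T^2$-link} is $L\times S^1$. Its
{\it turned spun $T^2$-link} is
$\bigcup_{\theta\in S^1}\rho_\theta(L)\times\{\theta\}$, where $\rho_\theta$
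rotates $B^3$ through the angle $\theta$ about a fixed axis.

\begin{thm}\label{spun}
For $l\geq2$, $S_l$ is equivalent to no split union of one or more surface
links each of which is a spun or turned spun $T^2$-link.
\end{thm}

\begin{proof}
In both constructions, the complement in $B^3\times S^1$ is a bundle over $S^1$
with fiber $B^3-L$ and trivial monodromy, and an end point of the axis gives a
section. Attaching $S^2\times D^2$ kills this section. By (\ref{kill}) the link
group is that of $L$, as in \cite{Livingston, Boyle}. For both classical links
and surface links, the group of a split union is the free product of the groups
of its parts. So every split union in the statement has a classical group, and
Theorem \ref{main} applies.
\end{proof}

\end{document}
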